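\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\E}{\mathbb E}
\newcommand{\ent}{\mathsf H}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\tc}{t_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\bits}{bits}
\newcommand{\para}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title[Near-critical hardness from a single gadget]
{Near-Critical Hardness of the Hard-Core Model\\from a Single Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

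\begin{document}

\begin{abstract}
How accurate must a phase gadget be when its two phases are about to merge?
Ju, Liu, and Yin proved that sampling or approximately counting hard-core
configurations on $d$-regular graphs at fugacity $(1+\delta)\lc(d)$, in time
$\poly(n)\exp\{O((n\delta^2/d)^{1-\gamma})\}$, would solve SAT on inputs of
length $s$ in time $\exp\{\widetilde O(s^{1-\gamma})\}$. Their theorem covers
$\delta=\Theta(n^{-a})$ with $\gamma/(1+2\gamma)\le a<1/2$, and its proof
requires sharp moment asymptotics for a network of random gadgets.

We give a short proof that estimates the moments of one random bipartite
graph, and only up to constant factors. Two elementary inequalities for
products of functions carry these estimates to every network of copies of
that graph. The reduction makes a constant number of oracle calls, so the
theorem extends to all $0<a<1/2$.
\end{abstract}
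\maketitle

\section{Introduction}

How close to its uniqueness threshold can the hard-core model still encode
SAT? The model gives an independent set $I$ of an $n$-vertex graph $G$
probability $\lambda^{|I|}/Z_G$, where $Z_G=\sum_I\lambda^{|I|}$. At maximum
degree $d\ge3$, its complexity changes at
\[
 \lc=\lc(d)=\frac{(d-1)^{d-1}}{(d-2)^d}.
\]
Sampling and approximate counting take polynomial time below this
value~\cite{Wei06} and at it~\cite{CCYZ25}. For each fixed larger fugacity they
do not, unless $\mathsf{NP}=\mathsf{RP}$~\cite{Sly10,SS14,GSV16}.

Ju, Liu, and Yin~\cite{JLY26} studied $\lambda=(1+\delta)\lc$ with
$\delta\to0$. They gave algorithms with running time
$\poly(n)\exp\{O(n\delta^2/d)\}$, and showed that a power saving in this
exponent would give the same saving for SAT. Their reduction joins $m$
independent random gadgets and applies the second-moment method to the whole
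graph. A factor lost at one gadget is then lost $m$ times in the success
probability. They therefore determine the second-moment constants to relative
error $O(\delta)$, follow them through the connections and through
conditioning on simplicity, and cancel them by drawing gadgets from a
reweighted law.

We prove their reduction theorem by an argument in which constant factors are
harmless. We draw one gadget from uniform matchings and copy it $m$ times. A
constant factor lost in its analysis changes $\log Z_G$ by $O(m)$, which a
large constant reward per cut edge absorbs. The success probability stays
bounded away from zero.

\subsection{Main results}

A \emph{sampler} returns an independent set whose law is within
total-variation distance $1/10$ of the hard-core distribution. A
\emph{counter} returns $Z_G$ to relative error $1/10$ with probability at
least $2/3$. A \emph{distance sequence} consists of positive rationals
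$\delta_n$ that can be computed exactly in time $\poly(n)$. An algorithm works
\emph{along} $(\delta_n)$ if, for all large $n$, it works on every simple
$d$-regular $n$-vertex graph at fugacity $(1+\delta_n)\lc$. Running times are
worst-case, in the randomized bit model.

\begin{theorem}[Fine-grained reduction from SAT]\label{thm:main}
Fix $d\ge3$, $0<\gamma<1$, $0<a<1/2$, and a distance sequence
$\delta_n=\Theta(n^{-a})$. If a sampler or a counter works along $(\delta_n)$
in time
\[
 \poly(n)\exp\bigl\{O\bigl((n\delta_n^2/d)^{1-\gamma}\bigr)\bigr\},
\]
then SAT instances of binary length $s\ge2$ can be decided with probability at
least $2/3$ in time $\exp\{\widetilde O(s^{1-\gamma})\}$. The power of
$\log s$ hidden by $\widetilde O$ is absolute.
\end{theorem}

The case $a\ge\gamma/(1+2\gamma)$ is \cite[Theorem~1.6]{JLY26}. The remaining
values of $a$ are posed as a question in \cite[Section~9]{JLY26}. Their
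Corollaries~1.7 and~1.8 also follow from our proof.

\begin{corollary}[Polynomial time near the window]\label{cor:window}
Fix $d\ge3$, and suppose that a polynomial-time sampler or counter works along
a distance sequence $(\delta_n)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\delta_n=\Theta((\log n)^{b/2}/\sqrt n)$ with $b>1$, then SAT has a
randomized algorithm with running time $\exp\{\widetilde O(s^{1/b})\}$.
\item If $\delta_n=\Theta(n^{-a})$ with $0<a<1/2$, then
$\mathsf{NP}=\mathsf{RP}$.
\end{enumerate}
\end{corollary}

As a by-product, we recover the mixing-time lower bound
of~\cite[Theorem~1.4]{JLY26}.

\begin{theorem}[Slow mixing]\label{thm:mixing}
For each $d\ge3$ there are $a_d,\delta_d>0$ such that, for all $n\ge d+1$ and
$0\le\delta\le\delta_d$, Glauber dynamics at fugacity $(1+\delta)\lc$ on some
simple $n$-vertex graph of maximum degree $d$ has
$t_{\rm mix}(1/4)\ge a_dn^{3/2}\exp\{n\delta^2/(144d)\}$.
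\end{theorem}

We do not treat the algorithms or the spectral-independence bounds
of~\cite{JLY26}, and we use no result of that paper. Apart from textbook
tools, our inputs are tree uniqueness at $\lc$~\cite{Kel85} and Dinur's
quasilinear PCP theorem~\cite{Din07}.

\subsection{Related work}

\para{Phase gadgets.}
Random bipartite gadgets and their first-moment exponent go back to Dyer,
Frieze, and Jerrum~\cite{DFJ02}. Mossel, Weitz, and Wormald~\cite{MWW09}
analyzed their second moment. Sly~\cite{Sly10} encoded MAX-CUT with copies of
a gadget whose terminal law, in each phase, is pointwise close to a product
law; see also~\cite{SS14}. We follow this scheme, but ask only for
constant-factor bounds in $L^1$ and $L^2$. Galanis, \v Stefankovi\v c, and
Vigoda~\cite{GSV15} deduced the second-moment exponent from the first by
tensorizing a matrix norm. The chain-rule step in Lemma~\ref{lem:entropy} is an
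entropy form of their idea.

\para{Hardness near criticality.}
The pointwise product property was already abandoned in~\cite{GSV26}, for
dense Ising models. The closest work is~\cite{JLY26}, from which we take the
scales: $\Theta(\delta^{-2})$ vertices per gadget and $\Theta(\delta^{-1})$
connections, balanced between its sides. That paper also contains the quartic
expansion of the exponent, and the stability of the overlap of two replicas at
fixed types, for a symmetric variant of our gadget. Our choice of source
problem, our padding and search for the query size, and the test function in
Section~\ref{sec:mixing} follow it as well.

\para{Inequalities for products.}
The upper bound in Lemma~\ref{lem:product} is a case of Finner's
inequality~\cite{Fin92}. The lower bound is a form of reverse
hypercontractivity, due to Borell~\cite{Bor82} and developed on general spaces
by Mossel, Oleszkiewicz, and Sen~\cite{MOS13}. We need no sharp exponent, and
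include a direct proof. The main new step here is to use these inequalities in
place of moments of the coupled graph.

\section{Proof outline}\label{sec:outline}

Fix $d\ge3$ and put $\lambda=(1+\delta)\lc$. Constants, including those in
$O(\cdot)$ and $\asymp$, may depend on $d$. They never depend on $\delta$, the
gadget size $N$, or the source graph. The letters $c,C$ denote positive
constants that may change from line to line.

\subsection{A reduction with constantly many queries}

We start from a standard consequence of the PCP theorem, proved in
Appendix~\ref{app:source}.

\begin{lemma}[Gap MAX-CUT]\label{lem:source}
There are absolute constants $h\in\mathbb N$ and $\nu>0$ and a polynomial-time
map from SAT instances of length $s$ to pairs $(H,\theta)$, where $H$ is a
loopless $h$-regular multigraph of even order $m=\widetilde O(s)$. If the
instance is satisfiable, some cut of $H$ has size at least $\theta$. Otherwise
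every cut has size at most $\theta-\nu m$.
\end{lemma}

\begin{theorem}[General form of the reduction]\label{thm:general}
There are constants $\delta_0,C_*>0$ with the following property. Given a SAT
instance with $s,m$ as above, a rational $0<\delta\le\delta_0$, and an even $n$
with $n\delta^2\ge C_*m$, one can decide the instance with probability at least
$2/3$ using $O(1)$ calls to a sampler or a counter. All queries are simple
$d$-regular $n$-vertex graphs at fugacity $(1+\delta)\lc$. Apart from the calls
and reading their answers, the time is $\poly(s,n,\bits(\delta))$.
\end{theorem}

Here $\bits(\delta)$ is the encoding length of $\delta$. For comparison,
\cite[Theorem~2.8]{JLY26} makes $\exp\{O(1+m\delta)\}$ calls. It also gives
linear dependence of the query size on $d$, which we do not track.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:window}]
In all cases $\delta_n\to0$, while $x_n=n\delta_n^2$ satisfies $x_n\to\infty$
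and $x_{2n}=O(x_n)$. Start from a large constant power of two, and double $n$
until $x_n\ge C_*m$. At that point $x_n=O(m)$. Apply
Theorem~\ref{thm:general} with this $n$ and $\delta=\delta_n$.

If $\delta_n=\Theta(n^{-a})$, then $n=\poly(m)$. Under the hypothesis of
Theorem~\ref{thm:main}, the total time is
$\poly(s)\exp\{O(m^{1-\gamma})\}=\exp\{\widetilde O(s^{1-\gamma})\}$. A
polynomial-time oracle puts SAT in $\mathsf{BPP}$, and self-reducibility then
gives $\mathsf{NP}=\mathsf{RP}$. In case~(i) we have $\log n=O(m^{1/b})$, and
the total time is $\poly(s,n)$.
\end{proof}

\subsection{What one gadget must provide}

\begin{construction}[The gadget]\label{con:gadget}
Take $N$ left and $N$ right vertices. Put $k=\lfloor\sqrt N\rfloor$, and mark
$\ell=hk$ vertices on each side as \emph{terminals}. The bipartite multigraph
$F$ is the union of $d$ independent matchings: $M_1$ is a uniform perfect
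matching between the left and right nonterminals, and $M_2,\dots,M_d$ are
uniform perfect matchings between the two full sides.
\end{construction}

An independent set of $F$ has \emph{type} $t=(\alpha,\beta)$ if it contains
$N\alpha$ left and $N\beta$ right vertices. Its \emph{phase} is $+$ if
$\alpha\ge\beta$ and $-$ otherwise. For a set $\tau$ of terminals, let
$\tau_L,\tau_R$ count its members on the two sides. Among independent sets
whose occupied terminals are exactly $\tau$, let $Z(t,\tau)$ be the total
weight of those of type $t$, and $Z^\pm(\tau)$ the total weight of those of
phase $\pm$.

For positive numbers $A$ and $\xi>\zeta$, we compare $Z^\pm$ with product
weights by writing
\begin{equation}\label{eq:f}
 Z^+(\tau)=A\,\xi^{\tau_L}\zeta^{\tau_R}f_+(\tau),\qquad
 Z^-(\tau)=A\,\zeta^{\tau_L}\xi^{\tau_R}f_-(\tau).
\end{equation}
A law $P$ for $\tau$ is \emph{balanced} if it includes the terminals
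independently and $|\E_P(\tau_L-\tau_R)|\le\ell\log(\xi/\zeta)$. The symbol
$\E_P$ averages over $\tau$, and $\E$ averages over $F$.

\begin{theorem}[Gadget estimates]\label{thm:gadget}
There are constants $\delta_0,C_0,c_0>0$ such that, for rational
$0<\delta\le\delta_0$ and $N\ge C_0\delta^{-2}$, one can compute in time
$\poly(N,\bits(\delta))$ positive rationals $A,\xi,\zeta$ with
$\xi\asymp\zeta\asymp1$ and $\xi-\zeta\asymp\sqrt\delta$ for which the
following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every balanced $P$, we have $\E\|f_\pm\|_{L^2(P)}=O(1)$.
\item For every list of $2^{h+1}$ signs $\sigma_j$ and balanced laws $P_j$,
\[
 \Pr\Bigl[\prod_j\E_{P_j}f_{\sigma_j}\ge c_0\Bigr]\ge c_0.
\]
\end{enumerate}
\end{theorem}

These estimates allow $f_\pm$ to be far from $1$ at most points. The next lemma
shows that they suffice, provided that each connection allows all four states
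of its two terminals.

\begin{lemma}[Products over a network]\label{lem:product}
Consider finitely many independent pairs of random bits, each pair taking each
of its four values with probability at least $\eps>0$. Assign every bit to an
index $v$, so that the two bits of a pair have different indices. Let
$f_v\ge0$ be a function of the bits assigned to $v$. Then, with
$Q=1+\lceil4/\eps\rceil$ and expectations over the bits,
\[
 \prod_v\bigl(\E f_v^{1/Q}\bigr)^Q\le\E\prod_vf_v
 \le\prod_v\bigl(\E f_v^2\bigr)^{1/2}.
\]
\end{lemma}

\para{Organization of the remaining proofs.}
Section~\ref{sec:reduction} proves Lemma~\ref{lem:product} and deduces
Theorem~\ref{thm:general} from Theorem~\ref{thm:gadget}.
Section~\ref{sec:mean} proves Theorem~\ref{thm:gadget}, using a moment bound
established in Section~\ref{sec:moments}. Section~\ref{sec:mixing} proves
Theorem~\ref{thm:mixing} and is not needed for the reduction.

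\section{Preliminaries}

Write $\ent$ for Shannon entropy with natural logarithms, and abbreviate
$\ent(\alpha,1-\alpha)$ to $\ent(\alpha)$. For a law $\pi$ on a finite product
space, let $\bar\pi$ be the product of its coordinate marginals. Its
\emph{total correlation} is
\[
 T(\pi)=\ent(\bar\pi)-\ent(\pi)=D_{\rm KL}(\pi\|\bar\pi).
\]
Pinsker's inequality gives $T(\pi)\ge\frac12\|\pi-\bar\pi\|_1^2$.

If $\pi$ is the empirical law of $N$ items in a fixed number $j$ of classes,
let $[\pi]$ be the corresponding multinomial coefficient. By Stirling's
formula, $[\pi]$ is always within a factor $N^{O(1)}$ of $e^{N\ent(\pi)}$, and
\begin{equation}\label{eq:stirling}
 [\pi]\asymp N^{-(j-1)/2}e^{N\ent(\pi)}
\end{equation}
when all entries of $\pi$ are bounded away from zero. We use the
Paley--Zygmund inequality in the form
$\Pr[Y\ge\frac12\E Y]\ge(\E Y)^2/(4\E Y^2)$ for $Y\ge0$.

Finally, tree uniqueness at the threshold~\cite[Section~2]{Kel85} states that
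\begin{equation}\label{eq:tree}
 x=\lc(1+y)^{1-d},\qquad y=\lc(1+x)^{1-d}
\end{equation}
has the single positive solution $x=y=1/(d-2)$.

\section{Connections and the computational reduction}\label{sec:reduction}

\subsection{The product inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
For one pair $(X,Y)$ and functions $g,g'\ge0$, we claim that
\begin{equation}\label{eq:onepair}
 \E\bigl[(g(X)g'(Y))^{1/2}\bigr]\le(\E g\,\E g')^{1/2},\qquad
 \E\bigl[(g(X)g'(Y))^{Q}\bigr]\ge(\E g\,\E g')^{Q}.
\end{equation}
The first inequality is Cauchy--Schwarz. For the second we may assume
$\E g=\E g'=1$. Put $U=g(X)g'(Y)$ and $1+y=\max U=\max g\cdot\max g'$. Both
maxima are at least $1$, so $g,g'\le1+y$. Hence
$\E(g-1)_-=\E(g-1)_+\le y$, and likewise for $g'$. It follows that
\[
 \E U-1=\E(g-1)(g'-1)\ge-y\,\E(g'-1)_--y\,\E(g-1)_-\ge-2y^2.
\]
We always have $U^Q\ge1+Q(U-1)$. On the event $U=1+y$, which has probability
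at least $\eps$, the two sides differ by at least $\binom Q2y^2$. Therefore
$\E U^Q\ge1-2Qy^2+\eps\binom Q2y^2\ge1$.

Now let $b\in\{1/2,Q\}$ and write $f_v=g_v^b$. Choose a pair, condition on all
the others, and apply \eqref{eq:onepair} to the two functions $g_v$ that
receive its bits. This replaces each of them by its average over that bit.
After every pair has been treated, $\E\prod_vg_v^b$ has become
$\prod_v(\E g_v)^b$, with all inequalities in the required direction.
\end{proof}

\subsection{Graph construction}

To join vertices $x,y$ by a \emph{connector}, take a new copy of $K_{d+1}$,
delete one edge $x'y'$, and add the edges $xx'$ and $yy'$. All new vertices
have degree $d$. If $x,y$ have occupation states $i,j\in\{0,1\}$, summing over
the new vertices gives the factor
\[
 W_{ij}=(d-1)\lambda+\bigl(1+(1-i)\lambda\bigr)\bigl(1+(1-j)\lambda\bigr).
\]
The matrix $W$ is symmetric, $1\le W_{ij}\le C$, and
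$\det W=(d-1)\lambda^3>0$.

\begin{construction}[The query graph]\label{con:graph}
Draw one gadget $F$ and place a copy of it at every vertex of $H$. In each
copy, split the terminals into $h$ fixed blocks of $k$ left and $k$ right
terminals, and allot one block to each incident edge of $H$. For an edge $uv$
and $1\le j\le k$, use a connector to join the $j$th left terminal of its
block at $u$ to the $j$th right terminal of its block at $v$. Do the same with
$u,v$ exchanged. We call these connectors \emph{links}. Finally, wherever a
copy of $F$ has parallel edges, keep one and replace each of the others by a
connector. Call the result $G$.
\end{construction}

The graph $G$ is simple and $d$-regular. Let $S$ be the number of edges
replaced in one copy of $F$. Two of the matchings share at most one edge in
expectation, so $\E S\le\binom d2$. Also $\ell+S\le dN$, so the order of $G$ is
the even number
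\begin{equation}\label{eq:order}
 m\bigl(2N+(d+1)(\ell+S)\bigr)\le2d^2mN.
\end{equation}
For $\sigma\in\{\pm\}^{V(H)}$, let $Z_\sigma$ be the weight of the independent
sets of $G$ that have phase $\sigma_v$ in copy $v$ for every $v$. Let
$\cut(\sigma)$ count the edges of $H$ whose ends have different signs.

\subsection{Phase weights}

\begin{proposition}\label{prop:weights}
For each $\eta>0$ there is an integer $K=K(d,\eta)$ with the following
property. For $\delta,N$ as in Theorem~\ref{thm:gadget}, there are numbers $B$
and $J\asymp\delta\sqrt N$, and events $\mathcal U,\mathcal L$ determined by
$F$, with $\Pr(\mathcal U)\ge1-\eta$ and $\Pr(\mathcal L)\ge c_0$, such that
for all $H$ and $\sigma$,
\begin{align*}
 \log Z_\sigma&\le Bm+J\cut(\sigma)+Km&&\text{on }\mathcal U,\\
 \log Z_\sigma&\ge Bm+J\cut(\sigma)-Km&&\text{on }\mathcal U\cap\mathcal L.
\end{align*}
The numbers $e^B,e^J$ are rationals computable in time
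$\poly(N,\bits(\delta))$.
\end{proposition}

\begin{proof}
Put $\omega(x,y)=\sum_{i,j}W_{ij}x^iy^j$. Fix $\sigma$ and, following
\eqref{eq:f}, give the left and right terminals of copy $v$ activities
$(\xi,\zeta)$ if $\sigma_v=+$, and $(\zeta,\xi)$ if $\sigma_v=-$.
Independently for each link, give its ends the states $i,j$ with probability
$W_{ij}x^iy^j/\omega(x,y)$, where $x,y$ are their activities. These
probabilities are bounded below by a constant. Let $\E_\sigma$ denote this
average, and let $\tau_v$ be the set of occupied terminals in copy $v$.

The links of a cut edge have total normalization
$[\omega(\xi,\xi)\omega(\zeta,\zeta)]^k$. For an uncut edge it is
$\omega(\xi,\zeta)^{2k}$. Each replaced parallel edge multiplies the weight of
a configuration by a factor in $[1,C]$. Summing over the terminal states
therefore gives
\begin{equation}\label{eq:factor}
 Z_\sigma=e^{Bm+J\cut(\sigma)+O(Sm)}\;
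          \E_\sigma\prod_vf_{\sigma_v}(\tau_v),
\end{equation}
where $e^B=A\,\omega(\xi,\zeta)^\ell$ and
\[
 J=k\log\frac{\omega(\xi,\xi)\omega(\zeta,\zeta)}{\omega(\xi,\zeta)^2}
  =k\log\Bigl(1+\frac{(\xi-\zeta)^2\det W}{\omega(\xi,\zeta)^2}\Bigr)
  \asymp\delta\sqrt N.
\]

The law $P_v$ of $\tau_v$ is balanced. Indeed, the terminals of one copy lie on
distinct links, so they are independent. The activities on the links at the
$j$th left and $j$th right terminal of a block differ by exchanging $\xi$ and
$\zeta$. The derivatives of an occupation probability in $\log x$ and $\log y$
are covariances of bits, and so have modulus at most $1/4$. These two
terminals thus have occupation probabilities within $\frac12\log(\xi/\zeta)$
of each other.

The pair $(\sigma_v,P_v)$ is determined by the sign of $v$ and the signs of the
neighbors at its $h$ blocks. It therefore belongs to a list of $2^{h+1}$ pairs
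that does not depend on $H$. Let $\mathcal L$ be the event in
Theorem~\ref{thm:gadget}(ii) for this list. Let $\mathcal U$ be the event that
$S$ and all the norms $\|f_{\sigma_j}\|_{L^2(P_j)}$ are at most $K_1$. By
Markov's inequality, $\Pr(\mathcal U)\ge1-\eta$ for a suitable
$K_1(d,\eta)\ge1$.

On $\mathcal U$, Lemma~\ref{lem:product} bounds the expectation in
\eqref{eq:factor} by $K_1^m$. On $\mathcal U\cap\mathcal L$, each mean
$\E_{P_j}f_{\sigma_j}$ is at most $K_1$ and their product is at least $c_0$.
So each is at least $c_1=c_0K_1^{-2^{h+1}}$. Paley--Zygmund gives
$P_j(f_{\sigma_j}\ge c_1/2)\ge c_1^2/(4K_1^2)$. Thus
$\E_{P_j}f_{\sigma_j}^{1/Q}$ has a positive lower bound depending only on
$d,\eta$, and the lower bound in Lemma~\ref{lem:product} completes the proof.
\end{proof}

\subsection{Sampling and counting reductions}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Proposition~\ref{prop:weights} with $\eta=1/(20\lceil3/c_0\rceil)$. Take
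$N=\lceil C_1\delta^{-2}\rceil$, where the integer constant $C_1\ge C_0$ is so
large that $\nu J\ge2K+10$. This is possible because $K$ does not depend on
$N$.

Run Construction~\ref{con:graph} independently $\lceil3/c_0\rceil$ times. With
probability at least $1-1/20-e^{-3}>0.9$, the event $\mathcal U$ holds in every
trial and $\mathcal L$ holds in some trial. Assume this, and put
$\Theta_0=Bm+J\theta-Km$. In every trial,
\begin{equation}\label{eq:bad}
 \sum_{\sigma:\ \cut(\sigma)\le\theta-\nu m}Z_\sigma
 \le2^me^{Bm+J\theta-\nu Jm+Km}\le e^{\Theta_0-9m}.
\end{equation}
If the instance is satisfiable, then $Z_G\ge e^{\Theta_0}$ in some trial.

With a sampler, draw one independent set per trial. Accept if the phases of
some sample define a cut larger than $\theta-\nu m$. This never happens for an
unsatisfiable instance. For a satisfiable one, \eqref{eq:bad} shows that it
happens with conditional probability at least $0.9-e^{-9}$.

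With a counter, take medians of constantly many calls, so that all trials
receive accurate estimates with probability at least $0.9$. The largest value
of $\log Z_G$ over the trials is at least $\Theta_0$ for a satisfiable
instance, and at most $\Theta_0-9m$ otherwise. A comparison at constant
precision distinguishes the two cases.

Both procedures succeed with probability at least $0.8$. Generating the
matchings from random bits in bounded polynomial time loses at most $0.01$
more.

It remains to make the order exactly $n$. With $C_*=8d^2C_1$ we have
$n\ge4d^2mN$. By \eqref{eq:order}, the number of missing vertices is even and
at least $2d^2$, so it is a nonnegative integer combination of $2(d+1)$ and
$2d$. Add disjoint copies of $K_{d+1}$ and $K_{d,d}$ accordingly. Samples are
restricted to $G$, and estimates are divided by the partition functions
$1+(d+1)\lambda$ and $2(1+\lambda)^d-1$ of the added components. Neither
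operation increases the error.
\end{proof}

\section{Mean weights of one gadget}\label{sec:mean}

For $t=(\alpha,\beta)$ put
\[
 \kappa=1-\alpha-\beta,\qquad p=\frac{\alpha+\beta}2,\qquad
 \rho=\frac{\alpha-\beta}2,\qquad z(t)=(p,\rho^2).
\]
Since $M_2$ is a perfect matching, all types lie in the triangle
$\alpha,\beta,\kappa\ge0$. On this triangle define the exponent
\[
 \Phi_\delta(t)=(\alpha+\beta)\log\lambda+d\,\ent(\alpha,\beta,\kappa)
                -(d-1)[\ent(\alpha)+\ent(\beta)],
\]
and let $\Phi^*$ be its maximum. Put $\tc=(1/d,1/d)$. A point $t$ is
\emph{central} if $\|t-\tc\|_\infty\le\eps_0$, where $\eps_0$ is a sufficiently
small constant. We choose $\delta_0$ after $\eps_0$. The three lemmas of this
section hold for $0\le\delta\le\delta_0$, for all large $N$, and for any number
$0\le\ell\le h\sqrt N$ of terminals per side.

\subsection{The exponent}

At criticality the maximum of $\Phi_\delta$ is degenerate in $(\alpha,\beta)$.
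It is nondegenerate in $(p,\rho^2)$, where the negative Hessian will be the
positive definite matrix
\[
 \Gamma=\begin{pmatrix}\frac{4d^2}{d-2}&-\frac{d^3}{d-1}\\[3pt]
        -\frac{d^3}{d-1}&\frac{d^4(d-2)}{3(d-1)^2}\end{pmatrix},\qquad
 \det\Gamma=\frac{d^6}{3(d-1)^2}.
\]
Write $\|z\|_\Gamma^2=z^{\mathsf T}\Gamma z$.

\begin{lemma}[Shape of the exponent]\label{lem:rate}
The only maximizer of $\Phi_0$ is $\tc$. There is a point
$z_\delta=(p_\delta,u_\delta)$, with $p_\delta=1/d+O(\delta)$ and
$u_\delta=6(d-1)\delta/d^3+O(\delta^2)$, such that
\[
 \tfrac14\|z(t)-z_\delta\|_\Gamma^2\le\Phi^*-\Phi_\delta(t)
 \le\|z(t)-z_\delta\|_\Gamma^2
\]
for central $t$. For all other $t$, we have $\Phi_\delta(t)\le\Phi^*-c$.
\end{lemma}

\begin{proof}
With $\varphi(x)=x\log x$,
\[
 \Phi_\delta=2p\log\lambda-\varphi(\alpha)-\varphi(\beta)
 +(d-1)[\varphi(1-\alpha)+\varphi(1-\beta)]-d\varphi(\kappa).
\]
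A maximizer is interior. If $\kappa=0$, lowering a positive coordinate by
$\eps$ gains at least $\eps\log(1/\eps)-O(\eps)$. If $\kappa>0$, so does
raising a zero coordinate. At an interior stationary point of $\Phi_0$, the
numbers $x=\alpha/\kappa$ and $y=\beta/\kappa$ solve \eqref{eq:tree}. Hence
that point is $\tc$.

Near $\tc$ the function $\Phi_0$ is analytic and even in $\rho$, so it is
analytic in $(p,u)$ with $u=\rho^2$. Taylor expansion in $\rho$ gives
\[
 \Phi_0(t)=\Phi_0(p,p)+u\Bigl(\frac{d-1}{1-p}-\frac1p\Bigr)
 +\frac{u^2}6\Bigl(\frac{d-1}{(1-p)^3}-\frac1{p^3}\Bigr)+O(u^3).
\]
The second derivative of $p\mapsto\Phi_0(p,p)$ is
$-2/p+2(d-1)/(1-p)-4d/(1-2p)$. Thus at $(p,u)=(1/d,0)$ the gradient vanishes
and the Hessian is $-\Gamma$. Since $\Phi_\delta=\Phi_0+2p\log(1+\delta)$, the
implicit function theorem gives a stationary point
$z_\delta=(1/d,0)+\Gamma^{-1}(2\delta,0)+O(\delta^2)$. Its second coordinate is
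as stated. In particular it is nonnegative, so $z_\delta$ comes from a point of
the triangle.

The gap at noncentral points follows from compactness and
$0\le\Phi_\delta-\Phi_0\le\delta$. At central points, use Taylor's theorem
about $z_\delta$; the Hessian stays close to $-\Gamma$ when $\eps_0$ is small.
\end{proof}

\subsection{Moments at fixed types}

\begin{lemma}[First moment]\label{lem:first}
For central types $t$ and all $\tau$,
\[
 \E Z(t,\tau)\asymp N^{-1}e^{N\Phi_\delta(t)}q_t(\tau),\qquad
 q_t(\tau)=\alpha^{\tau_L}\beta^{\tau_R}\kappa^{\ell-\tau_L-\tau_R}.
\]
The sum of $\E Z(t,\tau)$ over noncentral types and all $\tau$ is at most
$e^{N\Phi^*-cN}$.
\end{lemma}

\begin{proof}
A uniform perfect matching has no edge inside a given set of type $t$ with
probability
$\binom N{N\alpha,N\beta,N\kappa}/\bigl[\binom N{N\alpha}\binom N{N\beta}\bigr]$.
The same formula applies to $M_1$ on the nonterminals, and there its
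denominator cancels the number of sets with the given $t,\tau$. Hence
\[
 \E Z(t,\tau)=\lambda^{2Np}
 \left[\frac{\binom N{N\alpha,N\beta,N\kappa}}
            {\binom N{N\alpha}\binom N{N\beta}}\right]^{d-1}
 \binom{N-\ell}{N\alpha-\tau_L,\ N\beta-\tau_R,\ N\kappa-\ell+\tau_L+\tau_R}.
\]
We have $(M+j)!/M!\asymp M^j$ for $|j|=O(\sqrt M)$. So for central $t$ the last
factor is $\asymp\binom N{N\alpha,N\beta,N\kappa}q_t(\tau)$, and
\eqref{eq:stirling} gives the first claim. For arbitrary $t$, uniform
continuity of entropy gives $\E Z(t,\tau)\le e^{N\Phi_\delta(t)+o(N)}$. There
are $e^{o(N)}$ pairs $(t,\tau)$, so Lemma~\ref{lem:rate} gives the second
claim.
\end{proof}

The following lemma is proved in Section~\ref{sec:moments}. Using more than two
factors will let us obtain both phases in the same realization of $F$.

\begin{lemma}[Mixed moments]\label{lem:mixed}
For $r\le2^{h+2}$, central types $t_1,\dots,t_r$, and arbitrary terminal sets
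$\tau_1,\dots,\tau_r$,
\[
 \E\prod_{j=1}^rZ(t_j,\tau_j)\asymp\prod_{j=1}^r\E Z(t_j,\tau_j).
\]
\end{lemma}

\subsection{Summing over types}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Let $t_*$ maximize $\Phi_\delta$ among the points of the triangle with
$N\alpha,N\beta\in\mathbb Z$ and $\alpha\ge\beta$. Mark its coordinates with a
star, and set
\[
 \xi=\alpha_*/\kappa_*,\qquad\zeta=\beta_*/\kappa_*,\qquad
 A=e^{N\Phi_\delta(t_*)}\kappa_*^\ell/\rho_*.
\]
At each such lattice point, $e^{N\Phi_\delta(t)}$ is a rational of polynomial
length, so these numbers can be found by enumeration. Rounding a real maximizer
shows that $\Phi_\delta(t_*)\ge\Phi^*-O(1/N)$. By Lemma~\ref{lem:rate}, $t_*$
is central and $z(t_*)=z_\delta+O(N^{-1/2})$. For large $C_0$ we get
\[
 \rho_*^2\asymp\delta,\qquad\rho_*^2\ge N^{-1/2},\qquad
 \xi-\zeta\asymp\log(\xi/\zeta)\asymp\rho_*.
\]
We treat the phase $+$. The same estimates hold for the phase $-$ after
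exchanging the sides.

\para{One type.}
Fix a balanced $P$ and a central type $t$ with $\rho\ge0$. Put
$\Delta=\sqrt N\|z(t)-z(t_*)\|_\infty$. By Lemma~\ref{lem:first},
\begin{equation}\label{eq:g}
 g_t(\tau):=\frac{\E Z(t,\tau)}{A\xi^{\tau_L}\zeta^{\tau_R}}
 \asymp\frac{\rho_*}N\,e^{N[\Phi_\delta(t)-\Phi_\delta(t_*)]}\,
       \frac{q_t(\tau)}{q_{t_*}(\tau)}.
\end{equation}
Write
$q_t(\tau)=\kappa^{\ell-\tau_L-\tau_R}(\alpha\beta)^{(\tau_L+\tau_R)/2}
(\alpha/\beta)^{(\tau_L-\tau_R)/2}$.
Both $\kappa=1-2p$ and $\alpha\beta=p^2-\rho^2$ are smooth positive functions
of $z(t)$, and $\ell=O(\sqrt N)$. Hence
\[
 \log\frac{q_t(\tau)}{q_{t_*}(\tau)}=b\,(\tau_L-\tau_R)+O(\Delta),\qquad
 b=\frac12\log\frac{\alpha\beta_*}{\beta\alpha_*}=O(|p-p_*|+|\rho-\rho_*|).
\]
Because $\rho\ge0$, both $\rho_*|\rho-\rho_*|$ and $(\rho-\rho_*)^2$ are at
most $|\rho^2-\rho_*^2|$. Therefore $\ell(|b|\rho_*+b^2)=O(\Delta)$. Balance
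now gives $b\,\E_P(\tau_L-\tau_R)=O(\Delta)$, and Hoeffding's lemma gives
\[
 \E_Pe^{2b(\tau_L-\tau_R)}\le e^{2b\,\E_P(\tau_L-\tau_R)+\ell b^2}
 \le e^{C\Delta}.
\]
Insert this and Lemma~\ref{lem:rate} into \eqref{eq:g}, using Jensen's
inequality for the lower bound. We obtain
\begin{equation}\label{eq:onetype}
 c\,\frac{\rho_*}Ne^{-C\Delta^2}\le\E_Pg_t\le\|g_t\|_{L^2(P)}
 \le C\,\frac{\rho_*}Ne^{-c\Delta^2}.
\end{equation}

\para{The upper estimate.}
If $\rho\ge0$ and $\Delta\le j$, then $|p-p_*|\le j/\sqrt N$ and
$|\rho-\rho_*|\le j/(\rho_*\sqrt N)$. For $j\ge1$ there are $O(j^2N/\rho_*)$
such types. Split $f_+$ by type and use the triangle inequality in $L^2(P)$.
By Jensen's inequality and Lemma~\ref{lem:mixed} with $r=2$, the part of
central type $t$ has expected norm $O(\|g_t\|_{L^2(P)})$. For the noncentral
part, bound the norm by the sum over $\tau$, and use Lemma~\ref{lem:first} with
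$A\xi^{\tau_L}\zeta^{\tau_R}\ge e^{N\Phi^*-O(\sqrt N)}$. Then
\eqref{eq:onetype} gives
\[
 \E\|f_+\|_{L^2(P)}\le C\sum_{j\ge1}j^2e^{-c(j-1)^2}+e^{-cN}=O(1).
\]

\para{The lower estimate.}
Consider the types with $|p-p_*|\le1/\sqrt N$ and
$0\le\rho-\rho_*\le1/(\rho_*\sqrt N)$. There are $\asymp N/\rho_*$ of them.
They satisfy $0<\rho\le2\rho_*$, so they are central and have $\Delta\le3$.
Let $Y_j\le\E_{P_j}f_{\sigma_j}$ be the contribution of these types if
$\sigma_j=+$, and of their mirror images if $\sigma_j=-$. By
\eqref{eq:onetype}, $\E Y_j\asymp1$.

Each $Y_j$ is a linear combination of variables $Z(t,\tau)$ of central type,
with nonnegative deterministic coefficients. Expanding the products and
applying Lemma~\ref{lem:mixed} term by term gives $\E\prod_jY_j\asymp1$ and
$\E\prod_jY_j^2\asymp1$. Paley--Zygmund applied to $\prod_jY_j$ proves~(ii).
\end{proof}

\section{Mixed moments at fixed types}\label{sec:moments}

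A product of $r$ partition functions counts $r$-tuples of independent sets,
called \emph{replicas}. A tuple gives each vertex a state in $\{0,1\}^r$. The
states $x,y$ at the ends of an edge must be \emph{compatible}, meaning that
$x_jy_j=0$ for every $j$. We view a law $\pi$ on compatible pairs as a law on
$\{10,01,00\}^r$, with one coordinate per replica. Its left and right marginals
$\pi^L,\pi^R$ are laws on $\{0,1\}^r$.

\subsection{An entropy inequality}

\begin{lemma}\label{lem:entropy}
For each $r$ there is $\eps>0$ such that, if $(X,Y)\sim\pi$ and all the means
$\E X_j,\E Y_j$ lie within $\eps$ of $1/d$, then
\[
 \frac{d-1}d\bigl[T(\pi^L)+T(\pi^R)\bigr]\le(1-2\eps)\,T(\pi).
\]
\end{lemma}

\begin{proof}
Otherwise there is a convergent sequence of counterexamples with $\eps\to0$.
Its limit $\pi$ has all means equal to $1/d$ and satisfies
$(d-1)[T(\pi^L)+T(\pi^R)]\ge d\,T(\pi)$. For this limit, let $\mathcal F_j$ be
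generated by the pairs $(X_i,Y_i)$ with $i<j$. Then
\begin{align*}
 r\,\Phi_0(\tc)
 &\le\frac{2r}d\log\lc+d\,\ent(X,Y)-(d-1)[\ent(X)+\ent(Y)]\\
 &\le\sum_{j=1}^r\E\,\Phi_0\bigl(\E[X_j\mid\mathcal F_j],
                                  \E[Y_j\mid\mathcal F_j]\bigr).
\end{align*}
The first line restates the preceding inequality. The second uses the chain
rule for $\ent(X,Y)$, together with
$\ent(X)\ge\sum_j\ent(X_j\mid\mathcal F_j)$ and its analogue for $Y$. By
Lemma~\ref{lem:rate}, all the conditional means must equal $1/d$. So the limit
is a product over replicas, and it charges every compatible pair.

Along the sequence we may therefore write $\pi=(1+w)\bar\pi$ with
$\|w\|_\infty\to0$. Work in $L^2(\bar\pi)$, and put $w_L=\E[w\mid X]$,
$w_R=\E[w\mid Y]$, and $V=\|w_L\|^2+\|w_R\|^2$. Expanding the relative
entropies gives
\[
 T(\pi)=(\tfrac12+o(1))\|w\|^2,\qquad
 T(\pi^L)+T(\pi^R)=(\tfrac12+o(1))V.
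\]
Let $\hat X_j,\hat Y_j$ be the bits normalized to mean zero and variance one.
Since $\pi$ and $\bar\pi$ have the same means, $w_L$ is a combination of the
orthonormal products $\prod_{j\in I}\hat X_j$ with $|I|\ge2$, and similarly for
$w_R$. Left and right products over different sets are orthogonal. Over the
same set $I$, their inner product is $\prod_{j\in I}\E\hat X_j\hat Y_j$, and
each factor tends to $-1/(d-1)$. Consequently
\[
 V^2=\langle w,w_L+w_R\rangle^2\le\|w\|^2\,\|w_L+w_R\|^2
 \le\|w\|^2\bigl(1+(d-1)^{-2}+o(1)\bigr)V.
\]
For $d\ge3$ we have $\frac{d-1}d(1+(d-1)^{-2})<1$. So the late terms of the
sequence satisfy the lemma, a contradiction.
\end{proof}

\subsection{Summing over overlaps}

\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
Given a tuple of independent sets with the prescribed types and terminals, let
$\pi_i$ be the empirical law of the pairs of states on the edges of $M_i$. Call
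$(\pi_1,\dots,\pi_d)$ its \emph{table}. For $i\ge2$, the marginals of $\pi_i$
are the empirical laws $\mu^L,\mu^R$ of the states on the two full sides. The
marginals of $\pi_1$ omit the terminals, whose states are prescribed. They
determine $\mu^L,\mu^R$ and differ from them by $O(N^{-1/2})$.

\para{The weight of a table.}
There are $[\pi_1^L][\pi_1^R]$ ways to assign states to the nonterminals. Given
the states, $M_i$ has empirical law $\pi_i$ with probability
$[\pi_i]/([\pi_i^L][\pi_i^R])$. The expected number of tuples with a given
table is therefore
\[
 \frac{[\pi_1]\cdots[\pi_d]}{([\mu^L][\mu^R])^{d-1}}.
\]
For one replica, $(t_j,\tau_j)$ determines the table. Divide by the $r$
one-replica expressions. The fugacities cancel, and Stirling's formula gives
\begin{equation}\label{eq:tables}
 \frac{\E\prod_jZ(t_j,\tau_j)}{\prod_j\E Z(t_j,\tau_j)}
 =\sum_{\text{tables}}\psi\,e^{-\mathcal E},\qquad
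 \mathcal E=\sum_{i=1}^d|M_i|\,T(\pi_i)-(d-1)N[T(\mu^L)+T(\mu^R)].
\end{equation}
The prefactor $\psi$ is always at most $N^{O(1)}$. When all entries of the
table are bounded away from zero, \eqref{eq:stirling} gives
\[
 \psi\asymp N^{-D/2},\qquad D=d(3^r-1-2r)-2(d-1)(2^r-1-r).
\]

\para{Coordinates for tables.}
The same number $D$ counts the free integers in a table. On each side, choose
the numbers of nonterminals in the $2^r-1-r$ states with at least two ones. The
types and terminals determine the other vertex counts. For each matching,
choose the numbers of edges in the $3^r-2^{r+1}+1$ compatible pairs $(x,y)$
with $x,y\ne0$. The vertex counts then determine the numbers for $(x,0)$,
$(0,y)$, and $(0,0)$. These choices form a vector $\mathbf v\in\mathbb Z^D$.
All counts are integer affine functions of $\mathbf v$, and $\mathbf v$ gives a
table exactly when they are all nonnegative.

The laws $\bar\pi_i$ do not depend on the table. Their entries are bounded away
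from zero, and they agree up to $O(N^{-1/2})$. Let $\bar{\mathbf v}$ be the
real vector obtained by reading the free counts from $N\bar\pi_2$ and its
marginals.

\para{The lower bound.}
If $\|\mathbf v-\bar{\mathbf v}\|_\infty\le\sqrt N$, every edge count is within
$O(\sqrt N)$ of the corresponding entry of $N\bar\pi_2$, and so is positive.
The resulting table has $T(\pi_i)=O(1/N)$ for all $i$. Hence $\mathcal E\le C$
and $\psi\asymp N^{-D/2}$. There are $\asymp N^{D/2}$ such vectors, so
\eqref{eq:tables} is bounded below.

\para{The upper bound.}
Take $\eps$ from Lemma~\ref{lem:entropy}. For small $\eps_0$ and large $N$,
that lemma applies to every $\pi_i$. We first account for the terminals by
showing that
\begin{equation}\label{eq:perturb}
 T(\mu^L)\le(1+\eps)\,T(\pi_1^L)+O(1/N).
\end{equation}
If $T(\pi_1^L)$ exceeds a small constant, this follows from uniform continuity
of $T$. Otherwise Pinsker's inequality places $\pi_1^L$ and $\mu^L$ near the
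product law $\bar\pi_1^L$, where $T$ has bounded second derivatives. That
product law minimizes $T$, so the gradient at $\pi_1^L$ is
$O(\|\pi_1^L-\bar\pi_1^L\|_1)=O(T(\pi_1^L)^{1/2})$. Taylor's theorem gives
$T(\mu^L)\le T(\pi_1^L)+O((T(\pi_1^L)/N)^{1/2}+1/N)$, which implies
\eqref{eq:perturb}. The same holds on the right side.

Now apply Lemma~\ref{lem:entropy} to the $d$ matchings and add:
\[
 (d-1)[T(\mu^L)+T(\mu^R)]\le(1-\eps)\sum_iT(\pi_i)+O(1/N).
\]
Since $|M_i|\ge(1-\eps/2)N$, this and Pinsker's inequality give
\[
 \mathcal E\ge\frac\eps2N\sum_iT(\pi_i)-O(1)
 \ge c\,\frac{\|\mathbf v-\bar{\mathbf v}\|_2^2}N-O(1).
\]
Tables for which $\sum_iT(\pi_i)$ exceeds a small constant contribute
$N^{O(1)}e^{-cN}$ to \eqref{eq:tables}. All other tables have entries bounded
away from zero. They contribute at most
\[
 CN^{-D/2}\sum_{\mathbf v\in\mathbb Z^D}
 e^{-c\|\mathbf v-\bar{\mathbf v}\|_2^2/N}=O(1).\qedhere
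\]
\end{proof}

\section{A lower bound for Glauber dynamics}\label{sec:mixing}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Since $t_{\rm mix}(1/4)\ge1$, we may assume that $n$ is large. Take the gadget
with $\ell=0$ and $N=\lfloor(n-d-1)/2\rfloor$, and merge parallel edges. Add a
disjoint $K_{d+1}$ and at most one isolated vertex, to obtain order $n$ and
maximum degree $d$.

Let $Y_\pm$ be the gadget weight of the types with $\pm\rho>0$,
$|p-p_\delta|\le N^{-1/2}$, and $4\le\sqrt N(\rho^2-u_\delta)\le5$. Let $Y_0$
be the weight of the types with $|\rho|\le2N^{-1/4}$. For the latter types and
small $\delta$, we have $u_\delta\ge5(d-1)\delta/d^3$ and
\[
 \frac N8\|z(t)-z_\delta\|_\Gamma^2
 \ge\frac N8\,\frac{\det\Gamma}{\Gamma_{11}}
      \Bigl(\frac{u_\delta^2}2-\frac{16}N\Bigr)
 \ge\frac{N\delta^2}{24d}-O(1).
\]
The left side is also at least $cN(p-p_\delta)^2$. Summing over types with
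Lemmas~\ref{lem:rate} and~\ref{lem:first} gives
\[
 \E Y_\pm\asymp\frac{N^{1/4}e^{N\Phi^*}}{(1+N\delta^2)^{1/4}},\qquad
 \E Y_0\le CN^{1/4}e^{N\Phi^*-N\delta^2/(24d)}.
\]
By Lemma~\ref{lem:mixed} and Paley--Zygmund, $Y_+Y_-\ge c\,\E Y_+\E Y_-$ with
probability bounded below. Markov's inequality for $Y_+,Y_-,Y_0$ then yields a
realization with $Y_\pm\asymp\E Y_\pm$ and $Y_0\le C\,\E Y_0$.

On this graph, test the spectral gap with $N^{1/4}\rho$ truncated to $[-1,1]$.
Its variance is at least $\min(Y_+,Y_-)/Z_F$. One update changes it by at most
$N^{-3/4}$, and only from configurations counted by $Y_0$. So the relaxation
time satisfies
\[
 t_{\rm rel}\ge N^{3/2}\,\frac{\min(Y_+,Y_-)}{Y_0}
 \ge cN^{3/2}e^{N\delta^2/(48d)}.
\]
Finally, $N\ge n/3$ and $t_{\rm mix}(1/4)\ge(t_{\rm rel}-1)\log2$
by~\cite[Theorem~12.5]{LP17}.
\end{proof}

\section{Further questions}

\para{Explicit gadgets.}
The construction is random only in the choice of $F$, and it needs only a
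bounded number of $L^1$ and $L^2$ estimates for that graph. Can a graph
satisfying them be found deterministically in time $\poly(1/\delta)$?

\para{Growing degree.}
The constants in our proof depend on $d$ in an unspecified way. Does
Theorem~\ref{thm:general} hold with $C_*=O(d)$ and an absolute number of
queries?

\begin{thebibliography}{CCYZ25}
\bibitem[Bor82]{Bor82} C.~Borell. Positivity improving operators and
hypercontractivity. \emph{Math. Z.} 180, 1982.
\bibitem[CCYZ25]{CCYZ25} X.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang. Rapid mixing
at the uniqueness threshold. In \emph{STOC}, 2025.
\bibitem[DFJ02]{DFJ02} M.~Dyer, A.~Frieze, and M.~Jerrum. On counting
independent sets in sparse graphs. \emph{SIAM J. Comput.} 31, 2002.
\bibitem[Din07]{Din07} I.~Dinur. The PCP theorem by gap amplification.
\emph{J. ACM} 54, 2007.
\bibitem[Fin92]{Fin92} H.~Finner. A generalization of H\"older's inequality
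and some probability inequalities. \emph{Ann. Probab.} 20, 1992.
\bibitem[G\v SV15]{GSV15} A.~Galanis, D.~\v Stefankovi\v c, and E.~Vigoda.
Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness
region. \emph{J. ACM} 62, 2015.
\bibitem[G\v SV16]{GSV16} A.~Galanis, D.~\v Stefankovi\v c, and E.~Vigoda.
Inapproximability of the partition function for the antiferromagnetic Ising
and hard-core models. \emph{Combin. Probab. Comput.} 25, 2016.
\bibitem[G\v SV26]{GSV26} A.~Galanis, D.~\v Stefankovi\v c, and E.~Vigoda.
Critical window for approximate counting in dense Ising models.
arXiv:2603.21406, 2026.
\bibitem[JLY26]{JLY26} Z.~Ju, J.~Liu, and Y.~Yin. Fine-grained complexity
across the computational phase transition. arXiv:2611.02702, 2026.
\bibitem[Kel85]{Kel85} F.~P. Kelly. Stochastic models of computer
communication systems. \emph{J. Roy. Statist. Soc. B} 47, 1985.
\bibitem[LP17]{LP17} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing
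Times}, second edition. AMS, 2017.
\bibitem[MOS13]{MOS13} E.~Mossel, K.~Oleszkiewicz, and A.~Sen. On reverse
hypercontractivity. \emph{Geom. Funct. Anal.} 23, 2013.
\bibitem[MWW09]{MWW09} E.~Mossel, D.~Weitz, and N.~Wormald. On the hardness of
sampling independent sets beyond the tree threshold. \emph{Probab. Theory
Related Fields} 143, 2009.
\bibitem[PY91]{PY91} C.~H. Papadimitriou and M.~Yannakakis. Optimization,
approximation, and complexity classes. \emph{J. Comput. System Sci.} 43, 1991.
\bibitem[Sly10]{Sly10} A.~Sly. Computational transition at the uniqueness
threshold. In \emph{FOCS}, 2010.
\bibitem[SS14]{SS14} A.~Sly and N.~Sun. Counting in two-spin models on
$d$-regular graphs. \emph{Ann. Probab.} 42, 2014.
\bibitem[Wei06]{Wei06} D.~Weitz. Counting independent sets up to the tree
threshold. In \emph{STOC}, 2006.
\end{thebibliography}

\appendix
\section{The MAX-CUT source}\label{app:source}

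The steps below are classical, and the degree reduction follows~\cite{PY91}.
We include them to verify that the size stays linear.

\begin{proof}[Proof of Lemma~\ref{lem:source}]
By \cite[Theorem~8.1]{Din07}, SAT has a polynomial-time PCP verifier with
$\log_2(s\,\mathrm{polylog}\,s)$ random bits, $O(1)$ queries, perfect
completeness, and soundness $1/2$. Encode each of its tests by a constant
number of clauses. This gives a formula with $M=\widetilde O(s)$ clauses of
three literals each, repetitions allowed. It is satisfiable if the instance is.
Otherwise every assignment violates at least $\eps M$ clauses, for an absolute
$\eps>0$.

Create a vertex for each variable, and a reference vertex whose side of the cut
means ``false''. For each clause add new triangles $a_1a_2y$ and $y'a_3a_4$,
and the edge $yy'$. For $i\le3$, join $a_i$ to the variable of the $i$th
literal, by an edge if the literal is negated and by a new path of length two
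otherwise. Join $a_4$ to the reference vertex by a new path of length two. Each
triangle has an uncut edge. The two triangles and $yy'$ can have just two uncut
edges exactly when $a_1,\dots,a_4$ are not all on one side. So, given the
variables, a clause costs two uncut edges if it is satisfied, and at least
three otherwise. The graph has $O(M)$ edges, and its least number of uncut
edges is $2M$ or at least $(2+\eps)M$ in the two cases.

Bounded-degree expanders can be built in polynomial time on any number of
vertices (see \cite[Section~2]{Din07}). After discarding loops and repeating
edges a constant number of times, every set $U$ of at most half the vertices
has at least $|U|$ outgoing edges. Replace each vertex of degree $j$ by such a
graph on $j$ vertices, attach one original edge to each of them, and subdivide
every expander edge once. If a cut puts a minority $U$ of these $j$ vertices on
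one side, at least $|U|$ of the new edges are uncut. Moving $U$ to the majority
side, and all the subdividing vertices to the other side, repairs these edges
and harms at most $|U|$ original ones. So the least number of uncut edges is
unchanged, and the degrees are now at most an absolute constant $h$.

Finally, take two copies of this graph, and join each vertex $v$ to its twin by
$h-\deg v$ parallel edges. Complementary cuts in the two copies cut all these
edges, so the least number of uncut edges doubles. The result $H$ is loopless
and $h$-regular, of even order $m=O(M)$. Put $\theta=|E(H)|-4M$. The gap is at
least $2\eps M\ge\nu m$ for an absolute $\nu>0$.
\end{proof}

\end{document}
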